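\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\TC}{\textsf{TC}}
\newcommand{\RTC}{\mathit{RTC}}
\newcommand{\ortc}{\ensuremath{\mathsf{RTC}^{\omega}_{G}}}
\newcommand{\To}{\Rightarrow}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rl}[3]{\text{(#1)}\;\dfrac{#2}{#3}}

\begin{document}

\title{A Short Proof of Cut-Free Completeness for Transitive Closure Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cohen and Rowe proved that their non-well-founded sequent calculus for transitive closure logic is cut-free complete for the standard semantics. Their argument extracts a counter-model from an exhaustive proof search. We give a short, self-contained proof that needs no search. The calculus derives an $\omega$-rule, and this derivation is the only place where infinite proofs and traces enter the completeness argument. A single pass through the formulas then extends any unprovable sequent by witnesses, and a counter-model is defined directly from cut-free provability. A brief supplement recovers the existence of recursive proofs.
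\end{abstract}

\section{Introduction}

Many inductive definitions describe what can be reached from a starting point in finitely many steps. \emph{Transitive closure} ({\TC}) logic builds this notion into first-order logic by means of one operator~\cite{Avron}. The resulting logic can characterise the natural numbers, so its valid sequents are not recursively enumerable and a complete calculus must be infinitary. Cohen and Rowe~\cite{CR} (see also~\cite{CRcsl,CRtocl}) gave such a calculus, {\ortc}. Its proofs are finitely branching trees whose infinite paths must each exhibit an infinite descent. Their main theorem states that \emph{every sequent valid in the standard semantics has a cut-free {\ortc} proof}.

The proof in~\cite{CR} adapts the method of Brotherston and Simpson~\cite{BS} for inductive definitions, which also underlies Van den Eede's recent completeness theorem for non-monotone definitions~\cite{VdE}. One schedules all possible rule applications, builds a search tree, and, if the search fails, forms a limit sequent from an open node or a branch without infinite descent. One must then show that this limit has no cut-free proof, that provability respects the congruence generated by its equations, and that the absence of descent makes its transitive closure formulas true.

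In this paper we replace that argument by three observations. First, unfolding one transitive closure formula forever derives an $\omega$-rule. Once this is known, traces can be forgotten. Second, if we add witnesses to a sequent only when it stays unprovable, then unprovability of the limit holds by construction. Third, the limit need not be saturated under the rules, and no congruence need be generated. We identify two terms when cut-free provability cannot distinguish them, and check that every true sequent is provable at some stage.

The ingredients are classical. The witness construction is Henkin's~\cite{Henkin49}, in the form used for $\omega$-logic by Henkin and Orey~\cite{Henkin54,Orey}. That such constructions work without cut is the idea behind Smullyan's consistency properties~\cite{Smullyan}. Our truth lemma has the shape of Kalm\'ar's lemma~\cite{Kalmar}, atoms are interpreted by cut-free provability as in Okada's work~\cite{Okada}, and equality is Leibniz's. Trading an $\omega$-rule for an infinite branch is familiar from the proof theory of the Kleene star (cf.~\cite{DP}), and the two kinds of infinitary proof are compared for linear logic in~\cite{DDS}. Completeness is also known for related calculi that have infinitely branching rules as primitives: see L\'opez-Escobar~\cite{LE} for $L_{\omega_1\omega}$, and Hashimoto, G\u{a}in\u{a} and \c{T}u\c{t}u~\cite{HGT}, who use forcing for a calculus with transitive closures and built-in cut. The contribution here is to combine these ideas into a direct proof for {\ortc}. None of the cited results is assumed.

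Section~\ref{sec:logic} fixes the logic. Section~\ref{sec:system} recalls the calculus and proves it sound and cut-free complete. Section~\ref{sec:search} compares the argument with proof search and shows that the proofs can be taken to be recursive. Section~\ref{sec:conclusion} concludes. The results of~\cite{CR} on cyclic proofs do not depend on this completeness theorem, and we do not revisit them.

\section{The Logic and its Standard Semantics}
\label{sec:logic}

We work over a first-order signature with equality and a countably infinite set of variables. The signature may be assumed finite, since the validity of a sequent depends only on the symbols occurring in it.

\begin{definition}[Formulas]
Formulas are built from atoms $s=t$ and $P(t_1,\dots,t_k)$ using $\neg,\wedge,\vee,\to,\forall,\exists$ and the construction $(\RTC_{x,y}\,\varphi)(s,t)$, which binds the distinct variables $x$ and $y$ in $\varphi$.
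\end{definition}

Formulas are taken up to renaming of bound variables, and substitution avoids capture. When $x$ and $y$ are understood, we write $\varphi^*(s,t)$ for $(\RTC_{x,y}\,\varphi)(s,t)$, and $\varphi(s,t)$ for the simultaneous substitution $\varphi[s/x,t/y]$. The \emph{size} of a formula is the number of its connectives, quantifiers and $\RTC$ operators. Substitution does not change size.

\begin{definition}[Standard Semantics]
Satisfaction in a structure $M$ under a valuation $v$ is defined by the first-order clauses together with the following: $M,v\models\varphi^*(s,t)$ iff there are elements $a_0,\dots,a_n$, $n\ge0$, with $a_0=v(s)$, $a_n=v(t)$, and $M,v[x:=a_j,y:=a_{j+1}]\models\varphi$ for all $j<n$. The least such $n$ is the \emph{degree} of $\varphi^*(s,t)$ under $v$.
\end{definition}

As usual, $M,v\models\psi[t/x]$ iff $M,v[x:=v(t)]\models\psi$, and likewise for simultaneous substitutions.

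A \emph{sequent} $\Gamma\To\Delta$ is a pair of finite sets of formulas. It is \emph{true} in $M,v$ if some member of $\Gamma$ is false or some member of $\Delta$ is true, and \emph{valid} if it is true in all $M,v$. Union and inclusion of sequents are taken componentwise.

\section{The Infinitary Proof System}
\label{sec:system}

\subsection{Rules and Proofs}

Figure~\ref{fig:rules} shows the rules of {\ortc}, as given in~\cite{CR}.\footnote{We correct an evident misprint there in the first premise of ($\vee$L).}

\begin{figure}[t]
\small
\begin{gather*}
\rl{Axiom}{}{\varphi\To\varphi}\qquad
\rl{WL}{\Gamma\To\Delta}{\Gamma,\varphi\To\Delta}\qquad
\rl{WR}{\Gamma\To\Delta}{\Gamma\To\varphi,\Delta}\\[4pt]
\rl{$\neg$L}{\Gamma\To\varphi,\Delta}{\Gamma,\neg\varphi\To\Delta}\qquad
\rl{$\neg$R}{\Gamma,\varphi\To\Delta}{\Gamma\To\neg\varphi,\Delta}\\[4pt]
\rl{$\wedge$L}{\Gamma,\varphi,\psi\To\Delta}{\Gamma,\varphi\wedge\psi\To\Delta}\qquad
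\rl{$\wedge$R}{\Gamma\To\varphi,\Delta\quad\Gamma\To\psi,\Delta}{\Gamma\To\varphi\wedge\psi,\Delta}\\[4pt]
\rl{$\vee$L}{\Gamma,\varphi\To\Delta\quad\Gamma,\psi\To\Delta}{\Gamma,\varphi\vee\psi\To\Delta}\qquad
\rl{$\vee$R}{\Gamma\To\varphi,\psi,\Delta}{\Gamma\To\varphi\vee\psi,\Delta}\\[4pt]
\rl{$\to$L}{\Gamma\To\varphi,\Delta\quad\Gamma,\psi\To\Delta}{\Gamma,\varphi\to\psi\To\Delta}\qquad
\rl{$\to$R}{\Gamma,\varphi\To\psi,\Delta}{\Gamma\To\varphi\to\psi,\Delta}\\[4pt]
\rl{$\exists$L}{\Gamma,\varphi[z/x]\To\Delta}{\Gamma,\exists x.\varphi\To\Delta}\qquad
\rl{$\exists$R}{\Gamma\To\varphi[t/x],\Delta}{\Gamma\To\exists x.\varphi,\Delta}\\[4pt]
\rl{$\forall$L}{\Gamma,\varphi[t/x]\To\Delta}{\Gamma,\forall x.\varphi\To\Delta}\qquad
\rl{$\forall$R}{\Gamma\To\varphi[z/x],\Delta}{\Gamma\To\forall x.\varphi,\Delta}\\[4pt]
\rl{$=$L$_1$}{\Gamma\To\varphi[s/x],\Delta}{\Gamma,s=t\To\varphi[t/x],\Delta}\qquad
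\rl{$=$L$_2$}{\Gamma\To\varphi[t/x],\Delta}{\Gamma,s=t\To\varphi[s/x],\Delta}\\[4pt]
\rl{$=$R}{}{{}\To t=t}\quad
\rl{Cut}{\Gamma\To\varphi,\Delta\quad\Sigma,\varphi\To\Pi}{\Gamma,\Sigma\To\Delta,\Pi}\quad
\rl{Subst}{\Gamma\To\Delta}{\Gamma\theta\To\Delta\theta}\\[4pt]
\rl{Refl}{}{\Gamma\To\varphi^*(s,s),\Delta}\qquad
\rl{Step}{\Gamma\To\varphi^*(s,r),\Delta\quad\Gamma\To\varphi(r,t),\Delta}{\Gamma\To\varphi^*(s,t),\Delta}\\[4pt]
\rl{Case}{\Gamma,s=t\To\Delta\qquad\Gamma,\varphi^*(s,z),\varphi(z,t)\To\Delta}{\Gamma,\varphi^*(s,t)\To\Delta}
\end{gather*}
\caption{The rules of {\ortc}. In ($\exists$L), ($\forall$R) and (Case), the \emph{eigenvariable} $z$ is not free in the conclusion.}
\label{fig:rules}
\end{figure}

\begin{definition}[Traces and Proofs]
A \emph{pre-proof} is a possibly infinite tree built from these rules, with no open leaves. A \emph{trace} along an infinite path $T_0,T_1,\dots$ is a sequence $(\tau_i)_{i\ge k}$ of $\RTC$ formulas, for some $k$, such that $\tau_i$ is in the antecedent of $T_i$ and each step from $T_i$ to $T_{i+1}$ is of one of these kinds:
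\begin{itemize}
\item the rule is (Subst), with substitution $\theta$, and $\tau_i=\tau_{i+1}\theta$;
\item the rule is not (Subst), and $\tau_i=\tau_{i+1}$;
\item the rule is (Case), $\tau_i$ is its principal formula $\varphi^*(s,t)$, and $\tau_{i+1}$ is the formula $\varphi^*(s,z)$ of its right premise. Here the trace \emph{progresses}.
\end{itemize}
A \emph{proof} is a pre-proof in which each infinite path has a trace that progresses infinitely often.
\end{definition}

\subsection{Soundness and Completeness}
\label{sec:complete}

Soundness is proved by the usual descent argument~\cite{BS,CR}. We include it for the sake of the corollary on cut admissibility.

\begin{theorem}[Soundness]
\label{thm:sound}
Every sequent provable in {\ortc} is valid.
\end{theorem}
\begin{proof}
If $M,v$ falsifies the conclusion of an inference, then some $M,v'$ falsifies a premise. For (Subst), put $v'(x)=v(x\theta)$. For ($\exists$L) and ($\forall$R), assign a suitable element to the eigenvariable. For (Case), take a shortest sequence $a_0,\dots,a_n$ for the principal formula; choose the left premise and $v'=v$ if $n=0$, and the right premise and $v'=v[z:=a_{n-1}]$ otherwise. For all other rules keep $v$.

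A false root therefore yields an infinite path of false sequents. Along any trace on this path, the degree falls at progress points and is otherwise unchanged. So no such trace progresses infinitely often.
\qed
\end{proof}

We turn to completeness. Let $\chi$ be $\varphi^*(s,t)$ and let $z_1,\dots,z_n$ be variables, $n\ge0$. Writing $z_0$ for the term $t$, put
\[
\chi\langle z_1,\dots,z_n\rangle\;=\;\{\,s=z_n\,\}\cup\{\,\varphi(z_{j+1},z_j)\mid j<n\,\}.
\]
These formulas are smaller than $\chi$, and together they imply $\chi$. Consider the rule
\[
\rl{$\omega$}{\Gamma,\chi\langle z_1,\dots,z_n\rangle\To\Delta\qquad\text{for every }n\ge0}{\Gamma,\chi\To\Delta}
\]
where $z_1,z_2,\dots$ list, in order, the variables not free in the conclusion.

\begin{definition}[Closed Sets]
The \emph{basic rules} are $(\omega)$ and the rules of Fig.~\ref{fig:rules} other than (Cut), (Subst) and (Case). A set of sequents is \emph{closed} if it contains the conclusion of an instance of a basic rule whenever it contains all the premises.
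\end{definition}

\begin{lemma}
\label{lem:omega}
The sequents with cut-free {\ortc} proofs form a closed set.
\end{lemma}
\begin{proof}
A trace may start anywhere on a path, so placing one inference below proofs gives a proof. This leaves $(\omega)$. Put $\Gamma_n=\Gamma\cup\{\varphi(z_{j+1},z_j)\mid j<n\}$. For each $n\ge0$,
\[
\frac{\Gamma_n,\ s=z_n\To\Delta\qquad\quad\Gamma_{n+1},\ \varphi^*(s,z_{n+1})\To\Delta}{\Gamma_n,\ \varphi^*(s,z_n)\To\Delta}
\]
is an instance of (Case) with eigenvariable $z_{n+1}$. Stack these inferences along their right premises. The root is $\Gamma,\chi\To\Delta$, and the left premises are exactly the premises of $(\omega)$. Attach the given cut-free proofs to them. An infinite path either enters one of these proofs, and inherits a trace from it, or always goes right. In the latter case the trace $(\varphi^*(s,z_n))_{n\ge0}$ progresses at every step.
\qed
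\end{proof}

It remains to show that a closed set contains every valid sequent. Fix a closed set $\C$ and a sequent $S_0\notin\C$. We construct a counter-model for $S_0$.

\begin{definition}[Witnesses]
The \emph{witnesses} of a formula $\chi$ are the following sequents, where $z,z_1,\dots,z_n$ range over all variables and $n\ge0$:
\[
\begin{array}{l@{\qquad}l}
\chi\To{} & \text{if $\chi$ is atomic,}\\
\varphi[z/x]\To{} & \text{if $\chi$ is $\exists x.\varphi$,}\\
{}\To\varphi[z/x] & \text{if $\chi$ is $\forall x.\varphi$,}\\
\chi\langle z_1,\dots,z_n\rangle\To{} & \text{if $\chi$ is an $\RTC$ formula.}
\end{array}
\]
Other formulas have no witnesses.
\end{definition}

List all formulas as $\chi_0,\chi_1,\dots$. If $\chi_i$ has a witness $W$ with $S_i\cup W\notin\C$, choose one and put $S_{i+1}=S_i\cup W$. Otherwise put $S_{i+1}=S_i$. This gives finite sequents $S_0\subseteq S_1\subseteq\cdots$, none of which is in $\C$.

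Call a sequent $S$ \emph{forced} if $S_i\cup S\in\C$ for some $i$, and hence, by weakening, for all larger $i$. In particular, no sequent contained in some $S_i$ is forced.

\begin{lemma}
\label{lem:forced}
The following hold.
\begin{enumerate}
\item[(a)] The forced sequents are closed under all basic rules other than $(\exists\mathrm{L})$, $(\forall\mathrm{R})$ and $(\omega)$.
\item[(b)] Suppose that all witnesses of $\chi$ are forced. If $\chi$ is existential or an $\RTC$ formula, then $\chi\To{}$ is forced. If $\chi$ is universal, then ${}\To\chi$ is forced.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are finitely many premises, so one $i$ serves for all of them. There is no eigenvariable, so adding $S_i$ to the premises and conclusion gives an instance of the same rule or, for (Axiom) and ($=$R), a weakening of one.

(b) Let $\chi$ be $\chi_i$. Its witnesses are forced, so none is contained in $S_{i+1}$. By construction, then, $S_i\cup W\in\C$ for \emph{every} witness $W$, with this one $i$. Since $S_i$ is finite, these sequents include the premises needed to introduce $\chi$ in the context $S_i$ by ($\exists$L), $(\omega)$ or ($\forall$R), respectively.
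\qed
\end{proof}

Let $A$ be the set of formulas $\psi$ such that ${}\To\psi$ is forced. Define an equivalence relation on terms by
\[
s\sim t\quad\text{iff}\quad\text{for all $\psi$ and $x$:}\ \ \psi[s/x]\in A\iff\psi[t/x]\in A .
\]
Suppose $s\sim t$, and let $w$ be a fresh variable. Applying the definition to the formulas $\psi[f(\dots,w,\dots)/x]$ gives $f(\dots,s,\dots)\sim f(\dots,t,\dots)$. Applying it to $P(\dots,w,\dots)$ shows that $P(\dots,s,\dots)\in A$ iff $P(\dots,t,\dots)\in A$. Changing one argument at a time, we see that the following structure is well defined.

\begin{definition}[Counter-model]
The elements of $M$ are the $\sim$-classes $[t]$ of terms, and
\begin{align*}
f^M([t_1],\dots,[t_k])&=[f(t_1,\dots,t_k)],\\
P^M&=\{([t_1],\dots,[t_k])\mid P(t_1,\dots,t_k)\in A\}.
\end{align*}
The valuation $v$ is given by $v(x)=[x]$, so that $v(t)=[t]$ for every term $t$.
\end{definition}

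\begin{lemma}[Truth]
\label{lem:truth}
Every sequent true in $M,v$ is forced.
\end{lemma}
\begin{proof}
By weakening, it suffices to show that ${}\To\chi$ is forced when $\chi$ is true, and that $\chi\To{}$ is forced when $\chi$ is false. We use induction on the size of $\chi$. By weakening again, the induction hypothesis covers every true sequent made of formulas smaller than $\chi$. Rules are applied to forced sequents by Lemma~\ref{lem:forced}(a).
\begin{itemize}
\item \emph{True atoms.} A true $P(t_1,\dots,t_k)$ is in $A$ by definition. If $s=t$ is true, then $s\sim t$. The formula $s=s$ is in $A$ by ($=$R), and hence so is $s=t$.

\item \emph{False atoms.} Suppose that $\chi\To{}$ is not forced. It is the only witness of $\chi$, so it was added when $\chi$ was considered. Thus $\chi$ is in the antecedent of $S_i$ for all large $i$. If $\chi$ is $P(t_1,\dots,t_k)$, then (Axiom) and weakening give $\chi\in A$. If $\chi$ is $s=t$, then for large $i$ the rules ($=$L$_1$) and ($=$L$_2$) derive each of $S_i\cup({}\To\psi[s/x])$ and $S_i\cup({}\To\psi[t/x])$ from the other, so $s\sim t$. In both cases $\chi$ is true, a contradiction.

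\item \emph{Connectives.} If $\chi$ is true, take the right rule for its main connective, and if $\chi$ is false, take the left rule, in both cases with empty context. All premises are true sequents made of smaller formulas. So they are forced, and so is the conclusion.

\item \emph{True $\exists x.\varphi$, or false $\forall x.\varphi$.} Every element of $M$ is the value of a term, so some $\varphi[t/x]$ is true, respectively false. Apply the induction hypothesis and ($\exists$R), respectively ($\forall$L).

\item \emph{False $\exists x.\varphi$, true $\forall x.\varphi$, or false $\varphi^*(s,t)$.} Every witness of $\chi$ is a true sequent made of smaller formulas, and so is forced. Apply Lemma~\ref{lem:forced}(b).

\item \emph{True $\varphi^*(s,t)$.} There are terms $r_0,\dots,r_n$ such that $r_0$ is $s$, $r_n\sim t$, and $\varphi(r_j,r_{j+1})$ is true for each $j<n$. By the induction hypothesis these $n$ formulas are in $A$. Then (Refl) and $n$ applications of (Step) give $\varphi^*(s,r_n)\in A$. Since $r_n\sim t$, also $\varphi^*(s,t)\in A$.
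\qed
\end{itemize}
\end{proof}

\begin{theorem}[Cut-free Completeness]
\label{thm:complete}
Every closed set contains all valid sequents. In particular, every valid sequent has a cut-free {\ortc} proof.
\end{theorem}
\begin{proof}
Given a closed set $\C$ and $S_0\notin\C$, construct $M,v$ as above. The sequent $S_0$ is not forced, so by Lemma~\ref{lem:truth} it is false in $M,v$. The second claim follows by Lemma~\ref{lem:omega}.
\qed
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete} show that validity, provability and cut-free provability coincide. Hence {\ortc} subsumes every sound calculus, including the explicit induction system discussed in~\cite{CR}, and we have the following.

\begin{corollary}[Cut Admissibility]
Every sequent provable in {\ortc} is provable without (Cut).
\end{corollary}

\subsection{Adding Pairs}

Cohen and Rowe also consider signatures with a pairing function and a constant $c$, and add the rules
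\[
\frac{\Gamma\To\langle x,y\rangle=\langle u,w\rangle,\Delta}{\Gamma\To x=u\wedge y=w,\Delta}
\qquad\qquad
\frac{}{\Gamma,\langle x,y\rangle=c\To\Delta}
\]
The intended structures are those in which pairing is injective and never takes the value of $c$. They are the models of the universal closures $\pi_1$ and $\pi_2$ of
\[
\langle x,y\rangle=\langle u,w\rangle\to(x=u\wedge y=w)
\qquad\text{and}\qquad
\neg\,\langle x,y\rangle=c .
\]
The proof of Theorem~\ref{thm:sound} never changes the structure, so the extended calculus is sound for this class. Conversely, if $\Gamma\To\Delta$ holds throughout the class, then $\pi_1,\pi_2,\Gamma\To\Delta$ is provable by Theorem~\ref{thm:complete}. The new rules, with (Axiom), ($\to$R), ($\neg$R) and ($\forall$R), prove ${}\To\pi_1$ and ${}\To\pi_2$. Two cuts then give $\Gamma\To\Delta$.

With the pairing rules in this form, cut cannot be dispensed with. A cut-free proof of $\langle x,y\rangle=\langle u,w\rangle\To x=u$ would contain only equations, so it could not use the first pairing rule. But the rest of the calculus is sound for a two-element structure in which pairing is constant with a value other than that of $c$, and the sequent fails there.

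\section{Relating the Construction to Proof Search}
\label{sec:search}

\subsection{Comparison with the Search-Tree Argument}

The construction of Sect.~\ref{sec:complete} visits each formula once, and has no schedule, search tree or choice of branch. Three further steps of the proof in~\cite{CR} also disappear.

The first is the lemma that a limit sequent has no cut-free proof. It must relate a failed search to arbitrary infinite proofs, and for it~\cite{CR} refers to an adaptation of \cite[Lemma~6.3]{BS}. Here $S_i\notin\C$ holds by definition. The second is the induction showing that provability respects the generated congruence. Here that property is the definition of $\sim$. The third is the recovery of a finite $\varphi$-path from the failure of the trace condition, on a branch where many unfoldings are interleaved. Here an entire path is added at once, and the $\RTC$ operator shares a case of Lemma~\ref{lem:truth} with the quantifiers. The only trace we construct is the one in Lemma~\ref{lem:omega}.

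\subsection{Recursive Proofs}

The search in~\cite{CR} has the by-product that the proof it finds is recursive. This too follows from Theorem~\ref{thm:complete}, by choosing a different closed set, with no further semantic argument. The result is an analogue of Shoenfield's theorem on the recursive $\omega$-rule~\cite{Shoenfield}.

\begin{corollary}
Every valid sequent has a recursive {\ortc} proof, computable uniformly from the sequent, that uses neither (Cut) nor (Subst).
\end{corollary}
\begin{proof}
Allow contexts in (Axiom) and ($=$R), as an abbreviation for finitely many weakenings. Let $\rho$ be an instance of a basic rule with conclusion $C$, let $\theta$ be a finite substitution, and let $T$ be a sequent with $C\theta\subseteq T$. Replace the eigenvariables of $\rho$ by the first variables not free in $T$, simultaneously apply $\theta$ to its other free variables, and add $T$ throughout. The result is an instance of the same rule with conclusion $T$. Each of its premises contains both $T$ and a substitution instance of a premise of $\rho$. We call this \emph{applying $(\rho,\theta)$ at $T$}.

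An instance of $(\omega)$ is determined by $\Gamma$, $\chi$ and $\Delta$, so we can list all pairs $(\rho,\theta)$ recursively, each infinitely often. Grow a tree from the valid sequent $T_0$. At a node of height $k$, apply the $k$th pair if it is applicable. Otherwise repeat the node by a vacuous weakening, which is possible because $T_0$ is not empty.

Suppose that the tree has an infinite branch $T_0\subseteq T_1\subseteq\cdots$. Let $\C$ consist of the sequents that have no substitution instance contained in any $T_k$. If the conclusion $C$ of an instance $\rho$ is outside $\C$, then $C\theta\subseteq T_k$ for some $\theta$ and all large $k$. So $(\rho,\theta)$ is applied at some $T_k$, and $T_{k+1}$ shows that a premise of $\rho$ is outside $\C$. Thus $\C$ is closed and omits $T_0$, contrary to Theorem~\ref{thm:complete}.

The tree is therefore well-founded. Expand each $(\omega)$ into the stack of (Case) inferences from Lemma~\ref{lem:omega}. This gives a recursive pre-proof in which every infinite path eventually stays in one stack, where it has a trace progressing at every step.
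\qed
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusion}

Cut-free completeness of {\ortc} requires only one kind of infinite branch: the uninterrupted unfolding of a single $\RTC$ formula. Once that branch is read as an $\omega$-rule, the theorem follows from a witness construction and an induction on formulas.

The derivation of the $\omega$-rule uses the fact that (Case) leaves just one formula to unfold further. For inductive definitions with several recursive premises, as in~\cite{BS}, the natural witnesses would be finite derivation trees. It would be worth carrying the argument over to that setting, and asking whether anything similar is possible for the non-monotone definitions of~\cite{VdE}, where finite witnesses need not exist.

\end{document}
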